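# Token Sliding Without Semi-Ladders

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Token Sliding, $k$ tokens occupy an independent set of a graph. They must reach a second independent set by sliding along edges, one at a time, without ever becoming adjacent. The problem is known to be fixed-parameter tractable with respect to $k$ on planar graphs. To our knowledge, its status on graphs of bounded treewidth, and on all larger classes of sparse graphs, was open. We solve it in $g(k,d)\cdot(n+m)$ time on graphs without a $K_{d,d}$ subgraph. This completes its classification on subgraph-closed classes. The result extends to all classes that exclude a semi-ladder, including dense ones such as map graphs. Our algorithm builds lists that resemble the ordered representatives introduced for locally rainbow paths. We also show that, on these classes, a solvable instance needs only a bounded number of uninterrupted single-token moves.

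## 1 Introduction

Reconfiguration problems ask whether one solution of a combinatorial problem can be changed into another by small steps that preserve feasibility. Independent sets are the standard example. Their elements can be viewed as tokens, or as identical robots that must keep a safety distance. If a step moves one token to an arbitrary vertex, one obtains Token Jumping. If tokens must travel along edges, one obtains the following problem of Hearn and Demaine [14].

> **Token Sliding**
> **Input:** A graph $G$ and independent sets $I$ and $J$ of size $k$.
> **Question:** Can $I$ be turned into $J$ by repeatedly replacing a vertex by one of its neighbors, so that every intermediate set is independent and has size $k$?

With parameter $k$, Token Jumping is fixed-parameter tractable on degenerate and nowhere dense classes [15], and more generally whenever a biclique is excluded as a subgraph [6]. The corresponding questions for Token Sliding are raised in [4] and in the survey [7]. We know of no earlier answer even for bounded treewidth.

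**Our contributions.** We solve Token Sliding in $g(k,h)\cdot(n+m)$ time on graphs without a semi-ladder of order $h$, for a computable function $g$ (Theorem 12). This covers every biclique-free class. In particular, it covers bounded treewidth, excluded minors, bounded degeneracy, and nowhere dense classes. On subgraph-closed classes nothing more is possible unless FPT = W[1] (Corollary 13).

We count *runs* instead of slides. In a run, one token moves arbitrarily far while the others rest. We first give an algorithm for instances that can be solved with few runs (Theorem 3). We then prove that every solvable instance is of this kind (Theorem 11).

Our algorithm has parallels in the work of Fluschnik, Kellerhals, and Renken [11] on locally rainbow paths. They replace a large family of sequences by a small *ordered representative*, which can evade the same position-dependent constraints. They also use distances to turn a global constraint on a path into local ones. We use a related kind of representative for the sequences of vertices at which tokens stop. A resting token constrains the entire path of a moving token, and this is too much for a small representative. However, a shortest-path argument shows that only $k^2$ vertices need to be evaded if tokens may exchange their roles.

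**Related work.** Token Sliding is PSPACE-complete on planar graphs of maximum degree three [14] and on graphs of bounded bandwidth [17]. It is W[1]-hard on bipartite graphs [2].

The closest positive result is by Bartier, Bousquet, and Mouawad [4]. They prove fixed-parameter tractability on planar graphs, graphs of bounded degree, and chordal graphs of bounded clique number. The same is known for girth at least five [3]. All four classes are biclique-free. On degenerate graphs, the problem is fixed-parameter tractable if the number of slides is an additional parameter [1]. In contrast to our result, sliding *dominating* sets is hard with parameter $k$ already on graphs of bounded pathwidth [5].

Computing representatives by branching goes back to Monien [16]. We take semi-ladders, and the idea of alternating between candidates and witnesses, from Fabiański, Pilipczuk, Siebertz, and Toruńczyk [10]. Counting a whole path as one move, and letting identical tokens relay one another, are familiar from unlabeled motion planning; see, e.g., [9]. The use of distances in [11] builds on the detour algorithm of Bezáková et al. [8].

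## 2 Preliminaries

We write $[q]=\{1,\dots,q\}$. A *list* may contain repetitions. We use Ramsey's theorem for colorings of pairs. Every threshold described as "sufficiently large" is computable from the stated parameters and does not depend on the graph.

**Graph theory.** Graphs are finite, simple, and undirected, with vertex set $V$, $n$ vertices, and $m$ edges. We write $N[v]$ and $N[S]$ for closed neighborhoods. Two vertices *touch* if they are equal or adjacent. A vertex touches a set if it touches one of its elements.

**Configurations and runs.** A *configuration* is an independent set. A *run* replaces a vertex $s$ of a configuration $C$ by a vertex $e$ in the same component of $G-N[C\setminus\{s\}]$. We allow $s=e$. A run is a *slide* if $s$ and $e$ are adjacent.

Runs are reversible. Each can be carried out by fewer than $n$ slides, and any consecutive part of these slides is again a run. Let $\operatorname{dist}(C,C')$ be the least number of runs leading from $C$ to $C'$. The *class* of $C$ consists of the configurations at finite distance from $C$. Thus Token Sliding asks whether $\operatorname{dist}(I,J)<\infty$.

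If $A$ is independent, then a run of $C$ in $G-N[A]$ is also a run of $A\cup C$ in $G$.

**Semi-ladders.** A *semi-ladder of order $h$* consists of vertex pairs $(x_1,y_1),\dots,(x_h,y_h)$ such that $x_i$ does not touch $y_i$ for any $i$, but $x_i$ touches $y_j$ whenever $i<j$. A graph without one is *$h$-semi-ladder-free*. Induced subgraphs inherit this property.

For intersection graphs of nonempty sets of bounded size, the skew Two Families Theorem [12] bounds the order of a semi-ladder. This is the theorem used in [11] to shorten walks. Map graphs and fixed powers of nowhere dense classes also exclude a semi-ladder [10], and so do biclique-free graphs.

**Observation 1** ([10]). *A graph without a $K_{d,d}$ subgraph is $3d$-semi-ladder-free.*

*Proof.* In a semi-ladder the $x_i$ are distinct, and so are the $y_i$. At least $d$ of $y_{d+1},\dots,y_{3d}$ differ from all of $x_1,\dots,x_d$ and are adjacent to all of them. ∎

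From now on, $G$ is $h$-semi-ladder-free for a given $h\ge2$.

**Observation 2.** *Let $D_0\supseteq\dots\supseteq D_r$ be vertex sets. Suppose that for each $a\in[r]$ there is a vertex $y_a$ with $D_a\subseteq N[y_a]$ and $D_{a-1}\not\subseteq N[y_a]$. Then $r<h$.*

*Proof.* Choose $x_a\in D_{a-1}\setminus N[y_a]$. The pairs $(y_a,x_a)$ form a semi-ladder. ∎

## 3 Few Runs

We begin with an algorithm that is given a bound $\ell\ge1$ on the number of runs. It may exceed this bound by a factor of $k$, which is harmless for deciding reachability.

**Theorem 3.** *There is a deterministic algorithm with running time $(k\ell h)^{O((k+\ell)h^2)}\cdot(n+m)$ that returns* yes *if $\operatorname{dist}(I,J)\le\ell$ and* no *if $\operatorname{dist}(I,J)>k\ell$.*

### 3.1 Ordered Representatives

Consider vertex sequences $w=(w(1),\dots,w(p))$. An *obstacle* is a pair $(y,\alpha)\in V\times[p]$. The sequence $w$ *avoids* it if $w(\alpha)$ does not touch $y$.

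As in [11], pairing elements with positions turns compatibility into disjointness. Here $w$ is encoded by the set $\{(y,\alpha)\mid y\in N[w(\alpha)]\}$. These sets have unbounded size, so the standard algorithm for representative sets [13] is not available. We use the absence of semi-ladders instead.

**Definition 4** (Spread list). Let $Z=(Z_1,\dots,Z_p)$ be vertex sets. A sequence $w$ *fits* $Z$ if $Z_\alpha\subseteq N[w(\alpha)]$ for all $\alpha$. A list $w_1,\dots,w_q$ of such sequences is *$Z$-spread* if, for each $\alpha$, every vertex outside $Z_\alpha$ touches $w_i(\alpha)$ for fewer than $h$ indices $i$.

A long spread list is an ordered representative in a strong sense. If some sequence that fits $Z$ avoids a given set of $c$ obstacles, then all but at most $c(h-1)$ members of the list do.

Spread lists can be built greedily. Fix an order on $V$. Given $w_1,\dots,w_r$, a position $\alpha$, and a set $S\subseteq[r]$ with $|S|<h$, let $y_{\alpha,S}$ be the first vertex of
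$$\Big(\bigcap_{i\in S}N[w_i(\alpha)]\Big)\setminus Z_\alpha,$$
if this set is nonempty. The empty intersection is $V$. Let $Y(w_1,\dots,w_r)$ consist of all obstacles $(y_{\alpha,S},\alpha)$. For $r<q$, it has at most $pq^h$ elements.

**Lemma 5.** *Suppose that $w_1,\dots,w_q$ fit $Z$ and that $w_{r+1}$ avoids $Y(w_1,\dots,w_r)$ for all $0\le r<q$. Then the list is $Z$-spread.*

*Proof.* Suppose that $z\notin Z_\alpha$ touches $x_a:=w_{i_a}(\alpha)$ for indices $i_1<\dots<i_h$. Because of $z$, the vertex $y_a:=y_{\alpha,\{i_1,\dots,i_{a-1}\}}$ exists for every $a\in[h]$. It touches $x_1,\dots,x_{a-1}$ by definition. It does not touch $x_a$, since $w_{i_a}$ avoids $(y_a,\alpha)$. This is a semi-ladder of order $h$. ∎

### 3.2 Making Runs Local

We next reduce the constraints between a moving token and the resting ones to few obstacles.

Let $W\subseteq V$. A *$W$-path* is a path whose inner vertices lie in $W$. For every unordered pair of distinct vertices joined by a $W$-path, fix a shortest one. For a vertex set $T$, let $\partial_W(T)$ consist of $T$ and of the second and second-to-last vertices of the fixed paths between members of $T$. Then $\partial_W(T)\subseteq T\cup W$ and $|\partial_W(T)|\le|T|^2$.

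**Lemma 6.** *Let $s$ and $e$ lie in the same component of $G[W]$. Let $g_1,\dots,g_c$ be vertices such that no $g_a$ touches $\partial_W(\{s,e\}\cup\{g_b\mid b\ne a\})$. Then at most $c+1$ runs lead from $\{s,g_1,\dots,g_c\}$ to $\{e,g_1,\dots,g_c\}$, using only vertices of $W\cup\{g_1,\dots,g_c\}$.*

*Proof.* By assumption, both sets are configurations of size $c+1$. If $s=e$, or if the fixed $s$–$e$ path has length at most two, then one run suffices. So assume that $s$ and $e$ do not touch and have no common neighbor in $W$. Then $S:=\{s,e,g_1,\dots,g_c\}$ is independent.

Define a graph $\Gamma$ on $S$ by joining $u$ and $v$ if some $W$-path between them avoids $N[S\setminus\{u,v\}]$. We claim that $s$ and $e$ are connected in $\Gamma$.

Suppose not. Let $S_1$ be the component of $s$, and let $S_2:=S\setminus S_1$. Choose $u\in S_1$ and $v\in S_2$ whose fixed path $(u=z_0,\dots,z_D=v)$ is shortest. Subject to this, maximize $|\{u,v\}\cap\{s,e\}|$. Such a pair exists because $(s,e)$ is a candidate.

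As $uv$ is not an edge of $\Gamma$, some $x\in S\setminus\{u,v\}$ touches some $z_i$. Since $S$ is independent, $0<i<D$. By symmetry, assume $x\in S_1$. There is a $W$-path from $x$ to $v$ of length at most $D-i+1$. Hence $i=1$, and $(x,v)$ is also a closest pair.

Since $z_1\in\partial_W(S\setminus\{x\})$, the vertex $x$ is not one of the $g_a$. So $x\in\{s,e\}$. Moreover, $z_1\in W$ is a common neighbor of $x$ and $u$, so $u\notin\{s,e\}$. We should therefore have chosen $(x,v)$, a contradiction.

Now let $(s=u_0,\dots,u_r=e)$ be a path in $\Gamma$. Move the token on $u_{r-1}$ to $u_r$, then the token on $u_{r-2}$ to $u_{r-1}$, and so on. These are $r\le c+1$ runs. ∎

**Corollary 7.** *Let $s$, $e$, and $W$ be as in Lemma 6, and let $g_1,\dots,g_c$ with $c<k$ be independent random vertices. Suppose that, for each $a$, every vertex of $W$ and every possible value of any $g_b$ with $b\ne a$ touches $g_a$ with probability at most $\varepsilon$. Then the hypothesis of Lemma 6 holds with probability at least $1-k^3\varepsilon$.*

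*Proof.* Once all $g_b$ with $b\neq a$ are fixed, $g_a$ has to avoid at most $k^2$ fixed vertices of the stated kinds. Take a union bound over these vertices and over $a$. ∎

### 3.3 The Algorithm

Label the tokens $1,\dots,k$. A *plan* consists of an assignment of the vertices of $J$ to the tokens and a *schedule* $(c_1,\dots,c_\ell)\in[k]^\ell$, which names the token moved in each run. Fix a plan.

We describe the stops of the tokens by a sequence with $k+\ell$ positions. Position $c\le k$ holds the initial vertex of token $c$. Position $k+t$ holds the destination of run $t$ and belongs to token $c_t$. Let $\Omega_t$ be the set of the $k$ positions occupied after $t$ runs. Run $t$ replaces one position $\sigma_t\in\Omega_{t-1}$ by $k+t$, while the positions in $Q_t:=\Omega_t\setminus\{k+t\}$ rest.

We maintain a *domain* $D_\alpha\subseteq V$ for each position. Initially, the domains only enforce the prescribed first and last vertex of each token. A *solution* is a sequence $w\in\prod_\alpha D_\alpha$ that describes $\ell$ valid runs. Put
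$$Z_\alpha:=\bigcap_{x\in D_\alpha}N[x]\qquad\text{and}\qquad W_t:=V\setminus\bigcup_{\alpha\in Q_t}Z_\alpha .$$
Thus $Z_\alpha$ is the set of vertices that position $\alpha$ is certain to block. A *sketch* is a sequence $w\in\prod_\alpha D_\alpha$ such that

* **(S1)** $w(\beta)\notin Z_\alpha$ whenever $\alpha\ne\beta$ lie in a common set $\Omega_t$, and
* **(S2)** $w(\sigma_t)$ and $w(k+t)$ lie in the same component of $G[W_t]$, for every $t\in[\ell]$.

**Observation 8.** *Every solution is a sketch, and every sketch fits $Z$.*

Both statements hold because $Z_\alpha\subseteq N[x]$ for all $x\in D_\alpha$.

**Algorithm 1.** For each plan, call the following procedure on the initial domains. Return *yes* if and only if one of these calls does.

1. If a domain is empty, return *no*.
2. For $r=0,\dots,q-1$, where $q:=\ell k^3h$, look for a sketch $w_{r+1}$ that avoids $Y:=Y(w_1,\dots,w_r)$. If all $q$ sketches are found, return *yes*.
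3. Otherwise, take the set $Y$ for which the search failed. For each $(y,\alpha)\in Y$, recurse with $D_\alpha$ replaced by $D_\alpha\cap N[y]$. Return *yes* if and only if one of the recursive calls does.

Every obstacle $(y,\alpha)\in Y$ has $y\notin Z_\alpha$, that is, $D_\alpha\not\subseteq N[y]$. By Observation 2, the recursion depth is less than $(k+\ell)h$.

**Lemma 9.** *If $\operatorname{dist}(I,J)\le\ell$, then Algorithm 1 returns* yes*. If it returns* yes*, then $\operatorname{dist}(I,J)\le k\ell$.*

*Proof.* If $\operatorname{dist}(I,J)\le\ell$, then some plan has a solution $w^*$. Consider a call whose domains contain $w^*$. If it reaches Step 3, then by Observation 8, $w^*$ fails to avoid some obstacle in $Y$. The domains of the corresponding recursive call again contain $w^*$. As the depth is bounded, some call returns *yes* in Step 2.

Conversely, suppose that sketches $w_1,\dots,w_q$ are found. They form a $Z$-spread list by Lemma 5. For each token, independently choose a uniform index $i\in[q]$, and copy all positions of that token from $w_i$. Call the resulting sequence $w$.

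Fix $t\in[\ell]$ and condition on the index chosen for token $c_t$. By (S2), $w(\sigma_t)$ and $w(k+t)$ lie in one component of $G[W_t]$. The vertices $w(\alpha)$ with $\alpha\in Q_t$ belong to distinct other tokens, so they are independent. For each such $\alpha$, the set $Z_\alpha$ is disjoint from $W_t$. By (S1), it also contains no possible value of another resting token. Corollary 7 therefore applies with $\varepsilon=(h-1)/q$.

Hence at most $k$ runs lead from $w(\Omega_{t-1})$ to $w(\Omega_t)$, except with probability less than $1/\ell$. Some choice of indices works for all $t$. Since $w(\Omega_0)=I$ and $w(\Omega_\ell)=J$, the claim follows. ∎

**Lemma 10.** *Algorithm 1 runs in $(k\ell h)^{O((k+\ell)h^2)}\cdot(n+m)$ time.*

*Proof.* There are $k!\,k^\ell$ plans. Each recursion tree has depth less than $(k+\ell)h$ and degree at most $(k+\ell)q^h$. Each set $Z_\alpha$, each obstacle, and the components of each $G[W_t]$ can be computed in linear time.

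It remains to find a sketch that avoids $Y$. The domains, condition (S1), and the obstacles restrict each position separately, to some set $D'_\alpha$. For $t=1,\dots,\ell$, delete from $D'_{k+t}$ every vertex that shares no component of $G[W_t]$ with a vertex of $D'_{\sigma_t}$. Condition (S2) links the positions of each token in a chain. So a sketch exists if and only if no set ends up empty, and one is found by tracing back. This takes $(k+\ell)^{O(1)}(n+m)+O(|Y|)$ time. ∎

Lemmas 9 and 10 prove Theorem 3.

## 4 Arbitrarily Many Runs

In general graphs, no function of $k$ bounds the number of runs. In the complement of the path $(1,\dots,n)$, the configurations of size two are the sets $\{i,i+1\}$, and the two extreme ones have distance $n-2$. Excluding a semi-ladder rules this out.

**Theorem 11.** *There is a computable function $f$ such that, in every $h$-semi-ladder-free graph, two configurations of size $k$ in the same class have distance at most $f(k,h)$. In particular, at most $f(k,h)\cdot n$ slides connect them.*

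Applying Theorem 3 with $\ell=f(k,h)$ gives our main result.

**Theorem 12.** *Token Sliding on $h$-semi-ladder-free graphs can be solved in $g(k,h)\cdot(n+m)$ time, for a computable function $g$.*

A subgraph-closed class either excludes some $K_{d,d}$ or contains all bipartite graphs. On bipartite graphs, Token Sliding is W[1]-hard with parameter $k$ [2]. Together with Observation 1, we obtain a dichotomy.

**Corollary 13.** *On a subgraph-closed class, Token Sliding parameterized by $k$ is fixed-parameter tractable if the class excludes a biclique, and W[1]-hard otherwise.*

It remains to prove Theorem 11. A class of huge diameter contains many configurations that are far from each other. We move them a little so that many of them share one vertex, then two vertices, and so on. Once they share $k$ vertices they coincide, which is absurd.

### 4.1 Exchanging Tokens Between Sequences

To gain a common vertex, we let a token of one sequence of runs follow the route it takes in another. This requires a more uniform kind of spread list.

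**Definition 14** (Tidy list). A list $w_1,\dots,w_q$ of sequences of length $p$ is *tidy* if the following hold for all positions $\alpha$ and $\beta$, not necessarily distinct.

* **(T1)** Every vertex touches $w_i(\alpha)$ either for all $i$ or for fewer than $h$ indices $i$.
* **(T2)** If $w_i(\alpha)$ touches $w_j(\beta)$ for some $i\ne j$, then it does so for all $i$ and $j$, including $i=j$.

Tidiness is preserved by reordering and by taking sublists. By (T2), the entries at a position either touch pairwise or do not touch at all. We call the position *cohesive* in the first case and *loose* in the second.

**Lemma 15.** *For all $p$, $h$, and $q$, every sufficiently long list of sequences of length $p$ has a tidy sublist of length $q$.*

*Proof.* We first find a sublist of any prescribed length $q'$ that satisfies (T1). Let $Z_\alpha$ be the set of vertices touching all entries at position $\alpha$ of the current list. Select unused members greedily as in Lemma 5. If we obtain $q'$ members, they satisfy (T1).

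Otherwise, every unused member fails to avoid one of at most $p(q')^h$ obstacles. Keep the members that fail on the most frequent obstacle $(y,\alpha)$, and restart. Now $y$ touches all entries at position $\alpha$, which it did not before. By Observation 2, there are fewer than $ph$ restarts. Each turns a list of length $N$ into one of length at least $(N-q')/(p(q')^h)$. So the process succeeds on a sufficiently long list.

Next, color each pair $i<j$ by the set of all $(\alpha,\beta)$ for which $w_i(\alpha)$ touches $w_j(\beta)$. Take a monochromatic sublist of length at least $\max\{q,2h\}$. Suppose that in this sublist $w_i(\alpha)$ touches $w_j(\beta)$ for all $i<j$. By (T1), each $w_i(\alpha)$ with $i\le h$ touches all entries at position $\beta$. By (T1) again, each entry at position $\beta$ touches all entries at position $\alpha$. The case $i>j$ is symmetric, so (T2) holds. ∎

The next lemma replaces a resting token by its counterpart from another sequence.

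**Lemma 16.** *Let $g_1,\dots,g_q$ be the entries at one position of a tidy list. Suppose that a run from $s$ to $e$ turns $A\cup\{s,g_j\}$ into $A\cup\{e,g_j\}$, and that no $g_i$ touches $A$. Then for all but at most $4h$ indices $i$,*
$$\operatorname{dist}(A\cup\{s,g_i\},\,A\cup\{e,g_i\})\le2 .$$

*Proof.* Let $W:=V\setminus N[A\cup\{g_j\}]$. The set $\partial_W(\{s,e\})\subseteq W$ has at most four vertices. None of them touches $g_j$, so by (T1) each touches $g_i$ for fewer than $h$ indices $i$. For every other index, apply Lemma 6 with $c=1$. The resulting runs avoid $N[A]$. ∎

We now replace a token that also moves. The *record* of a sequence of $F$ runs lists the vertices $w(t,c)$ occupied by each token $c$ after $t=0,\dots,F$ runs. In a tidy list of records, (T2) implies
$$w_i(t,c)\text{ does not touch }w_j(t,c')\qquad\text{for all } i,j,t\text{ and all }c\ne c'. \tag{1}$$
Hence, for a fixed token $a$, each set
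$$M^t(i,j):=\{w_i(t,a)\}\cup\{w_j(t,c)\mid c\ne a\}$$
is a configuration.

**Lemma 17.** *Consider a tidy list of records of $F$ runs, all with the same schedule, in which token $a$ always starts on the same vertex. If the list is sufficiently long in terms of $k$, $h$, $F$, and $q$, then it has a sublist of length $q$ that can be ordered so that*
$$\operatorname{dist}\big(M^0(j,j),M^F(i,j)\big)\le3kF\qquad\text{for all }i\le j .$$

*Proof.* We prove the statement with $t$ in place of $F$, for all $q$, by induction on $t$. It holds for $t=0$ because $M^0(i,j)=M^0(j,j)$. The inequality always holds for $i=j$.

Take a sufficiently long ordered list for which the statement holds at time $t$. Call an ordered pair $(i,j)$ of distinct indices *good* if $\operatorname{dist}(M^0(j,j),M^{t+1}(i,j))\le3k(t+1)$. Color each pair $i<j$ by recording which of $(i,j)$ and $(j,i)$ are good. In Case 2 below, we refine this coloring.

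Take a monochromatic sublist of length at least $\max\{q,\,2kh+4h+2\}$. It suffices to find one good pair in it. Then, after possibly reversing the order, all pairs $(i,j)$ with $i<j$ are good.

*Case 1: run $t+1$ moves a token other than $a$.* Let $j$ be the last index of the sublist. Apply Lemma 16 with $g_i=w_i(t,a)$. For some $i<j$, two runs lead from $M^t(i,j)$ to $M^{t+1}(i,j)$. So $(i,j)$ is good.

*Case 2: run $t+1$ moves $a$.* The following definitions refer to the list before the Ramsey step. Write $x_i:=w_i(t,a)$ and $y_i:=w_i(t+1,a)$, and write $g_i(c):=w_i(t,c)$ for $c\ne a$. Call a token $c\ne a$ cohesive or loose according to its position $(t,c)$. Define
$$U:=\bigcup_{c\text{ cohesive}}\ \bigcap_iN[g_i(c)],\qquad L_i:=\{g_i(c)\mid c\text{ loose}\},\qquad H_i:=G-U-N[L_i].$$
By (1), the graph $H_i$ contains all vertices $x_l$ and $y_l$. By (1) and looseness, it also contains $L_l$ for every $l\ne i$. Run $t+1$ of record $i$ shows that $x_i$ and $y_i$ lie in one component $K_i$ of $H_i$.

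We first show that the cohesive tokens are no obstruction:

> (∗) If $x_l$ and $y_i$ lie in one component of $H_j$, then $\operatorname{dist}(M^t(l,j),M^{t+1}(i,j))\le3k$.

For each cohesive token $c$, independently choose a uniform index $l(c)$ from the list, which we may assume has length at least $k^3h$. By (T1) and (1), Corollary 7 applies to the vertices $g_{l(c)}(c)$ with $W=V(H_j)$ and $\varepsilon<k^{-3}$. Fix a successful choice. Move each cohesive token from $g_j(c)$ to $g_{l(c)}(c)$. This takes at most one slide, which is valid by (1). Then apply Lemma 6, whose runs avoid $N[L_j]$, and slide the cohesive tokens back. This proves (∗).

Refine the color of each pair $i<j$ by recording, for every loose token $c$, whether $g_i(c)\in K_j$ and whether $g_j(c)\in K_i$. From here on, all indices belong to the monochromatic sublist. Choose an index $i$ with at least $kh$ indices on each side.

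Suppose that $K_i$ avoids $N[L_j]$ for some $j>i$. Then $x_i$ and $y_i$ lie in one component of $H_j$, and $(i,j)$ is good by (∗).

Otherwise, $K_i$ contains a vertex of $\bigcup_{l\ne i}L_l$. Let $\pi$ be a shortest path in $K_i$ from $y_i$ to this set. It has at least one edge. Let $g_l(c)$ be its last vertex and $z$ the preceding one. By minimality, no vertex before $z$ touches any $L_j$ with $j\ne i$. The vertex $z$ does not touch $L_i$, so by (T1) it touches $L_j$ for fewer than $kh$ indices $j$.

Choose $j$ such that $i$ lies strictly between $l$ and $j$ and such that $z$ does not touch $L_j$. Then $\pi$ is a path in $H_j$. Since $g_l(c)\in K_i$ and the sublist is monochromatic, we also have $g_l(c)\in K_j$. Hence $y_i\in K_j$. By (∗), at most $3k$ runs lead from $M^t(j,j)$ to $M^{t+1}(i,j)$. So $(i,j)$ is good. ∎

### 4.2 Bounding the Number of Runs

A *$(\kappa,r)$-family* consists of $r$ configurations of size $k$ that lie in one class, have pairwise distance greater than $r$, and all contain the same $\kappa$ vertices. We always take $r\ge2$. The first common vertex is obtained by letting one token outrun the others.

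**Lemma 18.** *If two configurations have a finite distance that is sufficiently large in terms of $k$, $h$, and $r$, then there is a $(1,r)$-family.*

*Proof.* Let $N_1$ be the threshold of Lemma 15 for $p=k$ and $q=r$, and put $b:=N_1(r+5)$. Choose $R$ so that every $k$-coloring of the pairs of $[R]$ has a monochromatic set of size $h$. Define $\lambda_R:=1$ and, for $0\le a<R$,
$$\lambda_a:=b\,\big(r(r+2\lambda_{a+1}+3)+\lambda_{a+1}+1\big).$$
Suppose that the distance is at least $\lambda_0$. Take a shortest sequence of runs and expand each run into slides. The configurations after $t$ and $t'$ runs have distance $|t-t'|$.

For an interval $\Lambda$ of consecutive runs, let $Z(\Lambda)$ be the set of vertices that touch every configuration occurring during $\Lambda$. Passing to a subinterval can only enlarge this set. Start with an interval $\Lambda_0$ of $\lambda_0$ runs. As long as possible, choose $\Lambda_{a+1}\subseteq\Lambda_a$ with $\lambda_{a+1}$ runs and $Z(\Lambda_{a+1})\ne Z(\Lambda_a)$.

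This process does not reach $\Lambda_R$. Otherwise, for each $a\in[R]$, choose $y_a\in Z(\Lambda_a)$ and a configuration $E_a$ of $\Lambda_{a-1}$ that $y_a$ does not touch. For $a<a'$, the vertex $y_a$ touches some token of $E_{a'}$. Color the pair by the label of this token. A monochromatic set of size $h$ yields a semi-ladder.

We thus obtain an interval $\Lambda$ of $\lambda_a$ runs in which every subinterval of $\lambda:=\lambda_{a+1}$ runs has the same set $Z:=Z(\Lambda)$. Call a run of $\Lambda$ *dirty* if a configuration occurring in it contains a vertex of $Z$.

*Case 1: at least $b$ runs are dirty.* Choose $N_1$ dirty runs whose indices differ pairwise by at least $r+5$. From each, take a configuration that meets $Z$, and write it as a sequence whose first entry lies in $Z$. Pass to a tidy sublist $w_1,\dots,w_r$.

As $w_1(1)\in Z$, it touches some $w_2(\beta)$. By (T2), it touches $w_1(\beta)$, so $\beta=1$. Hence position $1$ is cohesive, and $w_1(1)$ touches no entry at any other position. In every $w_j$, the first token can therefore move to $w_1(1)$ with at most one slide. Each resulting configuration is within distance two of the end of its dirty run. So these configurations form a $(1,r)$-family.

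*Case 2: fewer than $b$ runs are dirty.* Then there are $T:=r(r+2\lambda+3)+\lambda$ consecutive runs that take place in $H:=G-Z$. Denote their end configurations by $C_0,\dots,C_T$, and fix $v\in C_0$. Call the length of a shortest path to $v$ in $H$ the *level* of a vertex. We claim that, for each $t\le T-\lambda$, some configuration within distance $\lambda+1$ of $C_t$ contains $v$.

Let $\delta$ be the least level in $C_t$. It is finite because the token that started on $v$ stays in its component. Assume $\delta>0$, and choose a vertex $y$ of level $\delta-1$ that touches $C_t$. Since $y\notin Z$, it fails to touch some configuration during the next $\lambda$ runs.

A slide changes the number of tokens touching $y$ by at most one. So, starting from $C_t$, there is a first configuration in which some token has level below $\delta$ or exactly one token touches $y$. If no token has level below $\delta$ at that moment, slide the unique token touching $y$ onto $y$.

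Now one token has level $\delta-1$, and all others have level at least $\delta$. This token can run to $v$ along a shortest path in $H$, because all later vertices of that path have level at most $\delta-2$. This proves the claim. Taking $r$ values of $t$ spaced $r+2\lambda+3$ apart gives a $(1,r)$-family. ∎

For the further common vertices we use induction on $k$. Until the end of the section, assume that Theorem 11 holds for fewer than $k$ tokens with a common bound $F\ge1$.

Consider a configuration partitioned into nonempty sets $X$ and $P$. A *link* of $(X,P)$ is an induced path $(x,u,v,y)$ with $x\in X$ and $y\in P$, none of whose vertices touches $(X\cup P)\setminus\{x,y\}$. If no link can be reached, then the two groups of tokens move independently.

**Lemma 19.** *Suppose that the class of $X\cup P$ contains a configuration at distance greater than $2F$ from $X\cup P$. Then there are $P'$ and $X'$ such that*

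* *at most $F$ runs lead from $P$ to $P'$ in $G-N[X]$,*
* *at most $F$ runs lead from $X$ to $X'$ in $G-N[P']$, and*
* *$(X',P')$ has a link.*

*Proof.* Let $\mathcal P$ be the class of $P$ in $G-N[X]$. For $P'\in\mathcal P$, let $\mathcal X(P')$ be the class of $X$ in $G-N[P']$. These classes have diameter at most $F$. Suppose that no pair $(X',P')$ with $P'\in\mathcal P$ and $X'\in\mathcal X(P')$ has a link.

First, we show that $\mathcal X(P')$ does not depend on $P'$. Let $P''\in\mathcal P$ arise from $P'\in\mathcal P$ by a slide from $y$ to $v$. Let $X'\in\mathcal X(P')\cap\mathcal X(P'')$, and consider a slide of $X'$ from $x$ to $u$ in $G-N[P']$. We have $u\ne v$, since $v$ touches $y$ and $u$ does not. If $u$ were adjacent to $v$, then $(x,u,v,y)$ would be a link of $(X',P')$. So the slide is also valid in $G-N[P'']$. Starting from $X$, we obtain $\mathcal X(P')\subseteq\mathcal X(P'')$, and equality follows by symmetry. Denote the common class by $\mathcal X$.

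Second, we show that the configurations $X'\cup P'$ with $X'\in\mathcal X$ and $P'\in\mathcal P$ are closed under slides. This is clear for a token of $X'$. Consider a slide from $y\in P'$ to $v$. If $v$ does not touch $X$, then the resulting set belongs to $\mathcal P$.

Otherwise, follow a sequence of slides from $X'$ to $X$ in $G-N[P']$. The vertex $v$ touches the last set but not the first. Take the first slide after which $v$ touches the current set. Say it moves a token of $X''$ from $x$ to $u$. Again $u\neq v$, so $(x,u,v,y)$ is a link of $(X'',P')$, a contradiction.

Thus every configuration in the class has the form $X'\cup P'$. It can be reached by first moving $P$ and then $X$, with at most $2F$ runs. This contradicts the hypothesis. ∎

**Lemma 20.** *Let $1\le\kappa<k$. If there is a $(\kappa,N)$-family with $N$ sufficiently large in terms of $k$, $h$, $F$, and $r$, then there is a $(\kappa+1,r)$-family.*

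*Proof.* Let $X$ be the set of $\kappa$ common vertices, and apply Lemma 19 to each member of the family. We obtain configurations $B_i=X\cup P_i$ at pairwise distance greater than $N-2F$. From each $B_i$, a sequence of exactly $F$ runs, during which $P_i$ rests, leads to a configuration with a link $(x_i,u_i,v_i,y_i)$, where $y_i\in P_i$.

Label the tokens on $X$ in the same way in all $B_i$. By the pigeonhole principle, we may assume that all sequences have the same schedule, that the same token $a$ ends on $x_i$, and that the same token rests on $y_i$. Append $u_i$ and $v_i$ to the records. Apply Lemma 15 and then Lemma 17. This leaves an ordered tidy list of length $(4hF+1)(r+1)$ with
$$\operatorname{dist}\big(B_j,\ A_j\cup\{x_i,y_j\}\big)\le3kF\qquad\text{for all }i\le j, \tag{2}$$
where $A_j$ is the set of final vertices of the other $k-2$ tokens in sequence $j$.

By (T2) and the definition of a link, the following hold for all $i$ and $j$. No vertex of link $i$ touches $A_j$. Neither $x_i$ nor $u_i$ touches $y_j$. Finally, $v_i$ does not touch $x_j$. We claim that
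$$\operatorname{dist}\big(B_j,\ A_j\cup\{x_j,y_i\}\big)\le3kF+2\qquad\text{for all }i<j. \tag{3}$$

Suppose first that $y_i$ touches $y_j$ or $v_j$. By (2), we can reach $A_j\cup\{x_j,y_j\}$. The token on $y_j$ then runs to $y_i$, either directly or through $v_j$.

Otherwise, by (T2), $y_j$ touches neither $y_i$ nor $v_i$. So link $i$ avoids $N[y_j]$, and link $j$ avoids $N[y_i]$. By (2), we can reach $A_j\cup\{x_i,y_j\}$. The token on $x_i$ runs along link $i$ to $y_i$. Then the token on $y_j$ runs backwards along link $j$ to $x_j$. This proves (3).

The configuration in (3) is the last configuration of sequence $j$, with the resting token on $y_i$ instead of $y_j$. We now undo the $F$ runs of sequence $j$, applying Lemma 16 with $g_i=y_i$ to each of them. Its hypothesis holds by (1). Thus, for each $j$ and all but at most $4hF$ indices $i<j$,
$$\operatorname{dist}\big(B_j,\ (B_j\setminus\{y_j\})\cup\{y_i\}\big)\le\rho:=3kF+2F+2. \tag{4}$$

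Each of the last $(4hF+1)r$ indices $j$ therefore satisfies (4) with one of the first $4hF+1$ indices $i$. Some index $i$ serves $r$ indices $j$. The corresponding configurations all contain the $\kappa+1$ vertices of $X\cup\{y_i\}$. Their pairwise distances exceed $N-2F-2\rho$, which is at least $r$ for sufficiently large $N$. ∎

*Proof of Theorem 11.* We use induction on $k$, with $f(1,h)=1$. For $k\ge2$, let $F:=\max_{k'<k}f(k',h)$. Put $r_k:=2$. For $\kappa=k-1,\dots,1$, let $r_\kappa$ be the threshold of Lemma 20 for $r=r_{\kappa+1}$. Let $f(k,h)$ be the threshold of Lemma 18 for $r=r_1$.

Two configurations at a finite distance greater than $f(k,h)$ would yield a $(\kappa,r_\kappa)$-family for every $\kappa\in[k]$. But a $(k,2)$-family consists of two equal configurations at positive distance, which is impossible. ∎

## 5 Conclusion

Token Sliding is fixed-parameter tractable, with linear dependence on the size of the graph, on every class that excludes a semi-ladder. The proof rests on the fact that tokens are interchangeable. A token in the way can finish the journey of the token it blocks, so only a bounded number of obstacles matter. Ordered representatives then take care of these obstacles.

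Our function $f$ comes from repeated use of Ramsey's theorem and is enormous. A sequence of runs can be verified in polynomial time. Hence, by [14], no bound polynomial in $k$ holds even for maximum degree three, unless NP = PSPACE. Is there a single-exponential bound for fixed $h$? By Theorem 3, any better bound directly gives a faster algorithm.

Our algorithm decides reachability and does not minimize the number of slides or runs. It also leaves open structured dense classes that contain large semi-ladders. Graphs of bounded clique-width are a natural next case.

## References

[1] A. Agrawal, S. Hait, A. E. Mouawad. On finding short reconfiguration sequences between independent sets. *ISAAC*, 2022.

[2] V. Bartier, N. Bousquet, C. Dallard, K. Lomer, A. E. Mouawad. On girth and the parameterized complexity of token sliding and token jumping. *Algorithmica*, 2021.

[3] V. Bartier, N. Bousquet, J. Hanna, A. E. Mouawad, S. Siebertz. Token sliding on graphs of girth five. *Algorithmica*, 2024.

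[4] V. Bartier, N. Bousquet, A. E. Mouawad. Galactic token sliding. *Journal of Computer and System Sciences*, 2023.

[5] N. Bousquet, Q. Deschamps, A. Mary, A. E. Mouawad, T. Pierron. The tape reconfiguration problem and its consequences for dominating set reconfiguration. *ESA*, 2025.

[6] N. Bousquet, A. Mary, A. Parreau. Token jumping in minor-closed classes. *FCT*, 2017.

[7] N. Bousquet, A. E. Mouawad, N. Nishimura, S. Siebertz. A survey on the parameterized complexity of reconfiguration problems. *Computer Science Review*, 2024.

[8] I. Bezáková, R. Curticapean, H. Dell, F. V. Fomin. Finding detours is fixed-parameter tractable. *SIAM Journal on Discrete Mathematics*, 2019. arXiv:1607.07737.

[9] G. Călinescu, A. Dumitrescu, J. Pach. Reconfigurations in graphs and grids. *SIAM Journal on Discrete Mathematics*, 2008.

[10] G. Fabiański, Mi. Pilipczuk, S. Siebertz, S. Toruńczyk. Progressive algorithms for domination and independence. *STACS*, 2019.

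[11] T. Fluschnik, L. Kellerhals, M. Renken. Locally rainbow paths. *AAAI*, 2024.

[12] P. Frankl. An extremal problem for two families of sets. *European Journal of Combinatorics*, 1982.

[13] F. V. Fomin, D. Lokshtanov, F. Panolan, S. Saurabh. Efficient computation of representative families with applications in parameterized and exact algorithms. *Journal of the ACM*, 2016.

[14] R. A. Hearn, E. D. Demaine. PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation. *Theoretical Computer Science*, 2005.

[15] D. Lokshtanov, A. E. Mouawad, F. Panolan, M. S. Ramanujan, S. Saurabh. Reconfiguration on sparse graphs. *Journal of Computer and System Sciences*, 2018.

[16] B. Monien. How to find long paths efficiently. *Annals of Discrete Mathematics*, 1985.

[17] M. Wrochna. Reconfiguration in bounded bandwidth and tree-depth. *Journal of Computer and System Sciences*, 2018.
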